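\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}
\def\Proof{\noindent\textbf{Proof:} }
\def\EndProof{\hfill$\Box$\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{The Vanishing Discount Approach for the Optimality Gap of Tailored
Base-Surge and Constant-Order Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this paper is to determine how fast tailored base-surge (TBS)
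policies become optimal for the long run average cost dual-sourcing inventory
problem as the difference $L$ between the two lead times grows. Xin and Goldberg
bounded the optimality gap by $O(L^{-1/2})$ and left open whether it decays
exponentially. We show that it does, with an explicit bound, for every
non-constant demand with finite mean. When the demand has a regular density we
find the order of the gap up to constant factors and compute its exponent. We do
this both for dual sourcing and for constant-order policies in the lost-sales
model, where the exponent is strictly better than the one previously known. The
proofs apply the vanishing discount approach to the marginal cost of a unit of
stock along a one-dimensional geometrically ergodic chain.
\end{abstract}

{\small
\noindent{\bf Keywords:} dual sourcing, lost sales, lead time, long run average
cost, vanishing discount approach, rate of convergence

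\noindent{\bf AMS 2020 subject classification:} 90B05, 90C40, 93E20, 60F10}

\section{Introduction}

Two basic models of inventory theory become intractable when deliveries are
slow. In the \textit{dual-sourcing} model a firm buys from a cheap regular
supplier and from an expensive express supplier whose lead time is shorter by $L$
periods, and unmet demand is backlogged. In the \textit{lost-sales} model there
is a single slow supplier, and unmet demand is lost at a penalty. In both cases
the state contains the pipeline of outstanding orders, so its dimension grows
with $L$. The optimal policy is simple for $L=1$ (see \cite{fukuda}), but in
general it depends on the whole pipeline (see \cite{karlin,whittemore}).

\bigskip

A natural heuristic is to give up feedback on the slow supplier. A
\textit{tailored base-surge} (TBS) policy, in the terminology of Allon and Van
Mieghem \cite{allon}, orders a constant amount from the regular supplier and uses
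the express supplier to keep the inventory position above a fixed level. It is
analysed in detail in \cite{jss}. Its counterpart for lost sales is the
\textit{constant-order} policy of Reiman \cite{reiman}. We write $\Gamma_L$ for
the difference between the long run average cost of the best such policy and the
optimal cost.

\bigskip

For lost sales, Goldberg, Katz-Rogozhnikov, Lu, Sharma and Squillante
\cite{gklss} proved asymptotic optimality of constant orders for long lead times.
Xin and Goldberg \cite{xg16} then showed that $\Gamma_L=O(\gamma^L)$, where
\[
\gamma=\inf_{\theta>0}e^{\Lambda(\theta)},\qquad
\Lambda(\theta)=\log\EE\,e^{\theta(r-D)},
\]
$D$ is the demand of one period and $r$ is the best constant order. For dual
sourcing, the same authors proved in \cite{xg18} that $\Gamma_L=O(L^{-1/2})$, by
combining the conditional Jensen inequality with a vanishing discount argument.
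They left open the true rate, and in particular whether it is exponential. Bai,
Chen, Li and Stolyar \cite{bai} extended asymptotic optimality to a general class
of models with a delayed control, and the area is surveyed in \cite{grw}. We know
of no bound better than polynomial for dual sourcing, and of no determination of
the exact rate in either model.

\bigskip

This paper answers these questions. For dual sourcing with holding cost $h$,
backlog cost $b$ and any non-constant demand with finite mean $\mu$, Theorem
\ref{thm:exp} gives
\[
\Gamma_L\le (h+b)\,\mu\,\frac{\gamma^L}{(1-\gamma)^2}\qquad\text{for all }L\ge1 .
\]
Suppose next that the demand has a regular density. Theorem \ref{thm:main} shows,
for both models, that $\Gamma_L$ is within constant factors of the variance of
the $L$-step forecast of the marginal cost of stock. It also shows that
\[
\lim_{L\to\infty}\frac1L\log\Gamma_L=2\Lambda\bigl(\min\{\theta_*,\kappa/2\}\bigr),
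\]
where $\theta_*$ is the minimizer of $\Lambda$ and $\kappa$ is its positive root.
The limit is strictly smaller than $\log\gamma$, so the rate of \cite{xg16} is
never sharp for such demands. Some regularity is needed here: for certain
integer-valued demands the rate $\gamma^L$ is attained (Proposition
\ref{prop:lattice}). We do not determine the exact rate for every discrete
demand.

\bigskip

The method is adapted from the work of Costa and Dufour \cite{cd} on piecewise
deterministic Markov processes, which does not consider delays or inventories.
They use a growth condition and the geometric convergence of an auxiliary Markov
chain to bound the relative discounted value functions in a weighted norm,
uniformly in the discount rate. The limit is not bounded from below, but it still
yields an inequality for the average cost. Applied to the pipeline, this scheme
would give constants depending on $L$. We apply it instead to the one-dimensional
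overshoot chain of the best TBS policy, with the \textit{marginal} holding cost
as running cost. The limit is then a price for a unit of stock, and it gives a
lower bound on the cost of every policy. Adapted Lagrange multipliers of this
kind are classical in convex stochastic control (see \cite{rw,bs}). We also use
pathwise derivatives of inventory levels, as in \cite{gt}, and the standard
coupling of stochastically ordered chains, as in \cite{lt}.

\bigskip

Section \ref{sec:form} presents the two models in a common form and recalls the
cost of a TBS policy. Section \ref{sec:aux} constructs the marginal cost, derives
the average cost inequality, and proves the estimates that make it sharp. Section
\ref{sec:main} contains the main results.

\section{Notation, standing assumptions, and problem formulation}\label{sec:form}

\subsection{Presentation of the inventory problems}

We write $x^+$ and $x^-$ for the positive and negative parts of $x$, and $\nu(f)$
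for the integral of $f$ with respect to $\nu$. The letter $C$ denotes a finite
constant that may change from line to line, and $k_0,k_1,\dots$ denote positive
constants. These constants may depend on the demand law, the cost parameters, the
express lead time and auxiliary parameters that have been fixed. They never
depend on $L$, on the discount factor or on the policy. The same holds for the
threshold implicit in the words ``for large $L$''.

\begin{assumption}\label{ass:demand}
The demands $D_1,D_2,\dots$ are independent copies of a non-negative random
variable $D$, which has finite mean $\mu$ and is not almost surely constant.
\end{assumption}

Fix an integer $L\ge1$ and initial data $y_0\in\RR$ and $q_1,\dots,q_L\ge0$. A
\textit{policy} $U$ consists of:
\begin{enumerate}
\item[a)] a filtration $(\cF_t)$ such that $D_t$ is $\cF_t$-measurable and
independent of $\cF_{t-1}$;
\item[b)] $\cF_{t-L}$-measurable variables $q_t\ge0$, for $t>L$;
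\item[c)] $\cF_t$-measurable variables $e_t\ge0$, for $t\ge1$.
\end{enumerate}
The state and the long run average cost are
\begin{equation}\label{eq:dyn}
y_t=y_{t-1}+q_t+e_t-D_t,\qquad
\cA(U)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\EE\bigl[c\,e_t+G(y_t)\bigr],
\end{equation}
where $c>0$. We set $\cJ_L=\inf_U\cA(U)$. The policies that we construct use only
past demands, so the results are unchanged if randomization is excluded. We
consider two cases.

\begin{description}
\item[(DS) Dual sourcing.] The express lead time is $\ell\ge0$ and the regular
one is $\ell+L$. The variable $y_t$ is the expedited inventory position after the
orders placed at the end of period $t$. The express order is $e_t$, and $q_t$ is
the regular order placed $L$ periods earlier. The constant $c$ is the premium
paid for an express unit. With $h,b>0$ and $\overline D=D_1+\dots+D_{\ell+1}$,
\[
G(y)=\EE\bigl[h(y-\overline D)^++b(\overline D-y)^+\bigr].
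\]
This is the usual formulation; see \cite{sjs,xg18}.
\item[(LS) Lost sales.] The lead time is $L-1$, and $y_t\ge0$ is the stock at the
end of period $t$. Policies are required to satisfy
$e_t=(y_{t-1}+q_t-D_t)^-$, which is the lost demand. The constant $c$ is the
penalty per lost unit, and $G(y)=hy$ for $y\ge0$, with $h>0$.
\end{description}
The link between the two models was observed in \cite{sjs}. In both cases $G$ is
non-negative, convex and Lipschitz, and $G(y)\ge k_0|y|-C$ on its domain.

\subsection{Tailored base-surge policies and the overshoot chain}

It is convenient to add further independent copies $D_0,D_{-1},\dots$ of $D$,
independent of everything else, and to include them in $\cF_0$. For
$r\in[0,\mu)$ put
\[
Z_n=nr-(D_1+\dots+D_n),\qquad \gamma(r)=\inf_{\theta>0}\EE\,e^{\theta(r-D)} .
\]
The function $\gamma$ is non-decreasing and upper semicontinuous, and
$\gamma(r)<1$ because $\EE Z_1<0$. The \textit{overshoot}
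\begin{equation}\label{eq:W}
W_t=W^r_t=\max_{n\ge0}\sum_{j=0}^{n-1}(r-D_{t-j}),\qquad t\in\ZZ,
\end{equation}
is the stationary solution of the Lindley recursion
\begin{equation}\label{eq:lindley}
W_t=(W_{t-1}+r-D_t)^+ .
\end{equation}
Recall that $\PP(W_0=0)>0$, and that every solution of (\ref{eq:lindley}) visits
$0$ infinitely often (see \cite{asmussen}). Let $M^r$ be the largest $n$ for
which the sum in (\ref{eq:W}), with $t=0$, is non-negative. Chernoff's bound
gives
\begin{equation}\label{eq:M}
\PP(M^r\ge n)\le\frac{\gamma(r)^n}{1-\gamma(r)} .
\end{equation}
Hence $W_0\le rM^r$ has moments of all orders, and
\begin{equation}\label{eq:lip}
|W_0^r-W_0^{r'}|\le|r-r'|\,M^{r_1}\qquad\text{for } r,r'\le r_1<\mu .
\end{equation}

Let $S\in\RR$, with $S=0$ in case (LS). The \textit{base-stock rule} with level
$S$ is $e_t=(S-y_{t-1}-q_t+D_t)^+$. The TBS policy $(r,S)$ uses this rule
together with $q_t=r$ for $t>L$. In case (LS) it is the constant-order policy.
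The next lemma allows us to compute costs in the stationary regime.

\begin{lemma}\label{lem:stat}
Let $q'_t\in[0,r]$, $t\in\ZZ$, be jointly stationary with the demands, and put
\[
W'_t=\max_{n\ge0}\sum_{j=0}^{n-1}(q'_{t-j}-D_{t-j}),\qquad
e'_t=(W'_{t-1}+q'_t-D_t)^- .
\]
Suppose that $U$ uses the base-stock rule with level $S$, that $q_t\le r$ for
$t>L$, and that almost surely $q_t=q'_t$ for all large $t$. Then
$\cA(U)=\EE[c\,e'_0+G(S+W'_0)]$.
\end{lemma}

\Proof Let $\widehat W_t$, $t\ge L$, solve (\ref{eq:lindley}) with
$\widehat W_L=\max\{y_L-S,W_L\}$. Both $y_t-S$ and $W'_t$ lie in
$[0,\widehat W_t]$. They therefore vanish together infinitely often, and so they
coincide for all large $t$. Moreover
$\widehat W_t\le W_t+|y_0-S|+q_1+\dots+q_L$, so that $y_t-S-W'_t\to0$ in $L^1$.
By (\ref{eq:dyn}), also $e_t-e'_t\to0$ in $L^1$. Since $G$ is Lipschitz, the
result follows. \EndProof

In particular, for every $L$ the TBS policy $(r,S)$ has cost
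\[
\cC(r,S)=c(\mu-r)+\EE\,G(S+W^r_0).
\]

\begin{lemma}\label{lem:min}
The function $\cC$ is continuous and has compact sublevel sets.
\end{lemma}

\Proof Continuity follows from (\ref{eq:lip}). Since $W_n-W_0\ge Z_n$, we have
for every $n$
\begin{equation}\label{eq:coer}
2\,\EE|S+W_0|\ge\EE Z_n^+\ge\tfrac12\EE|D_1+\dots+D_n-n\mu|-n(\mu-r)^+ .
\end{equation}
The first term on the right is unbounded in $n$. Indeed, otherwise the martingale
$D_1+\dots+D_n-n\mu$ would converge almost surely, which is impossible for
non-constant $D$. As $G(y)\ge k_0|y|-C$, the order $r$ stays away from $\mu$ on a
sublevel set. Then $|S|\le\EE|S+W_0|+\EE W_0$ is bounded there as well.
\EndProof

\begin{definition}
We set $\cC^*=\min\cC$, and we call $\Gamma_L=\cC^*-\cJ_L\ge0$ the optimality
gap.
\end{definition}

\section{Assumptions and auxiliary results}\label{sec:aux}

This section has two aims. In sub-section \ref{sub:disc} we construct the
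marginal cost of stock by letting the discount vanish, and we deduce a lower
bound on the cost of an arbitrary policy (Proposition \ref{prop:ineq}). In
sub-section \ref{sub:est} we estimate the two terms of that bound, a forecast of
the marginal cost and a convexity remainder.

\subsection{Assumptions and definitions}

From now on $(r,S)$ is a fixed minimizer of $\cC$. We denote by $\nu$ the law of
$W_0$ and by $P$ the transition kernel of (\ref{eq:lindley}). The first
assumption excludes ties in (\ref{eq:W}). It holds throughout this section, and
it will be removed in Theorem \ref{thm:exp}.

\begin{assumption}\label{ass:ties}
Either the law of $D$ has no atoms, or we are in case (LS), $D$ is integer-valued
and $r$ is irrational.
\end{assumption}

The second assumption is stronger, and it is used only where it is mentioned.

\begin{assumption}\label{ass:dens}
$D$ has a bounded density, which is continuous and positive on an open interval
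and vanishes outside that interval.
\end{assumption}

Under Assumption \ref{ass:ties}, $G$ is continuously differentiable on its
domain, and the maximizer $N_t$ in (\ref{eq:W}) is almost surely unique. It is
the number of consecutive positive terms in $W_t,W_{t-1},\dots$, so that
\begin{equation}\label{eq:N}
N_t=(N_{t-1}+1)\one_{\{W_t>0\}},\qquad N_0\le M^r .
\end{equation}

\begin{definition}
For $w>0$ let $g(w)=G'(S+w)$. Let $g(0)=G'(S)$ in case (DS), and
$g(0)=-h\,\nu((0,\infty))/\nu(\{0\})$ in case (LS). Put $K=h-g(0)$.
\end{definition}

The function $g$ is non-decreasing and tends to $h$ at infinity, so its
oscillation is $K$. In case (DS) we have $K\le h+b$. For every $w\ge0$ and every
$y$ in the domain of $G$,
\begin{equation}\label{eq:subgrad}
G(y)\ge G(S+w)+g(w)(y-S-w).
\end{equation}

\begin{lemma}\label{lem:foc}
We have $\nu(g)=0$, $g(0)\le0$, $\PP(D<r)>0$ and $\EE[g(W_0)N_0]=c$.
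\end{lemma}

\Proof The identity $\nu(g)=0$ says that $\partial_S\cC(r,S)=0$ in case (DS), and
it holds by definition in case (LS). It implies $g(0)\le0$. Almost surely,
$W_0^{r'}=W_0^r+(r'-r)N_0$ for all $r'$ close enough to $r$. By (\ref{eq:lip})
and dominated convergence,
\[
\partial_r\cC(r,S)=-c+\EE[g(W_0)N_0],
\]
the derivative being one-sided if $r=0$. If $\PP(D<r)=0$, then $N_0=0$ and this
derivative is negative, which contradicts minimality. Hence $\PP(D<r)>0$. In
particular $r>0$, and the derivative vanishes. \EndProof

The function $\Lambda(\theta)=\log\EE\,e^{\theta(r-D)}$ is finite and strictly
convex on $[0,\infty)$. It satisfies $\Lambda(0)=0$ and $\Lambda'(0+)=r-\mu<0$,
and it tends to infinity by Lemma \ref{lem:foc}. It therefore has a unique
minimizer $\theta_*$ and a unique positive root $\kappa>\theta_*$. We set
\[
\gamma=\gamma(r)=e^{\Lambda(\theta_*)},\qquad
\widehat\theta=\min\{\theta_*,\kappa/2\}.
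\]

For $w\ge0$, let $X^w_j$, $j\ge0$, be the solution of (\ref{eq:lindley}) with
$X^w_0=w$, and let
\[
m_j(w)=\PP\bigl(X^w_i>0\text{ for }0\le i\le j\bigr).
\]
The next lemma gives the growth and geometric convergence estimates on which the
method of \cite{cd} relies, here with the weight $e^{\theta w}$.

\begin{lemma}\label{lem:geo}
The kernel $P$ maps non-decreasing functions to non-decreasing functions. If $f$
has oscillation at most $1$, then $|P^jf(w)-P^jf(0)|\le m_j(w)$. For
$\theta\in(0,\kappa)$ and $a>0$,
\begin{equation}\label{eq:geo}
m_j(w)\le e^{\theta w+j\Lambda(\theta)},\qquad
\int e^{\theta w}\nu(dw)\le\frac1{1-e^{\Lambda(\theta)}},\qquad
\nu([a,\infty))\ge e^{-\kappa(a+r)} .
\end{equation}
\end{lemma}

\Proof The variable $X^w_j$ is non-decreasing in $w$, so $X^w$ and $X^0$ coincide
once $X^w$ has visited $0$. This proves the first two claims. Before that visit
$X^w_j=w+Z_j$. Hence $m_j(w)\le\PP(w+Z_j>0)$, and Chernoff's bound gives the
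first inequality in (\ref{eq:geo}). The variable $W_0$ has the law of
$\sup_nZ_n$, and $e^{\theta\sup_nZ_n}\le\sum_ne^{\theta Z_n}$, which gives the
second.

For the third, tilt the law of each increment $r-D_i$ by $e^{\kappa(r-D_i)}$.
Under the tilted law $\PP^\kappa$ the walk has positive drift. The first time $T$
at which $Z_T\ge a$ is thus finite, and $Z_T\le a+r$. Therefore
$\PP(T<\infty)=\EE^\kappa e^{-\kappa Z_T}\ge e^{-\kappa(a+r)}$. \EndProof

\subsection{Properties of the $\alpha$-discount marginal cost}\label{sub:disc}

For $\alpha\in(0,1)$ and $n\ge0$ define
\[
V_\alpha=\sum_{j\ge0}\alpha^jP^jg,\qquad
\psi_\alpha=V_\alpha-V_\alpha(0),\qquad
\rho_\alpha=(1-\alpha)V_\alpha(0),
\]
\[
u_n=\sum_{j\ge n}\bigl(P^jg-P^jg(0)\bigr),\qquad \psi=u_0,\qquad
\eta_n=\nu(u_n),\qquad s_n=u_n-\eta_n .
\]
The function $\psi-c$ is the marginal cost of one more unit of stock. The last
assertion below identifies $s_L$ as its forecast $L$ periods ahead.

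\begin{proposition}\label{prop:psi}
The following assertions hold.
\begin{enumerate}
\item[i)] Each $\psi_\alpha$ is bounded, $\psi_\alpha(0)=0$, and
$\psi_\alpha-\alpha P\psi_\alpha=g-\rho_\alpha$. The functions $\psi_\alpha$,
$\psi-\psi_\alpha$ and $u_n$ are non-negative and non-decreasing, and
$\psi_\alpha\ge g-g(0)$. As $\alpha\uparrow1$, we have $\psi_\alpha\uparrow\psi$
and $\rho_\alpha\to0$.
\item[ii)] We have $u_n(w)\le\psi(w)\le C(1+w)$, and for $\theta\in(0,\kappa)$
\begin{equation}\label{eq:u}
u_n(w)\le\frac{K\,e^{\theta w+n\Lambda(\theta)}}{1-e^{\Lambda(\theta)}},\qquad
\eta_n\le\frac{K\gamma^n}{(1-\gamma)^2}.
\end{equation}
\item[iii)] We have $\psi-P\psi=g$, $\nu(\psi)=c$ and $P^L\psi-c=s_L$.
\end{enumerate}
\end{proposition}

\Proof By Lemma \ref{lem:geo}, each function $P^jg-P^jg(0)$ is non-decreasing and
lies between $0$ and $K\min\{1,e^{\theta w+j\Lambda(\theta)}\}$. Summing over $j$
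gives the bounds on $u_n$ and $\psi$. Integrating with $\theta=\theta_*$ gives
the bound on $\eta_n$. The same estimate shows that $P^jg(0)\to\nu(g)=0$, so
$\rho_\alpha\to0$. The rest of i) follows from $V_\alpha=g+\alpha PV_\alpha$ and
$\psi_\alpha=\sum_j\alpha^j(P^jg-P^jg(0))$.

Letting $\alpha\uparrow1$ in i) yields $\psi-P\psi=g$. The variables $\psi(W_0)$
and $N_0$ are square integrable. By Lemma \ref{lem:foc}, stationarity,
(\ref{eq:N}) and $\psi(0)=0$,
\[
c=\EE\bigl[(\psi(W_0)-\psi(W_1))N_0\bigr]
=\EE\bigl[\psi(W_1)(N_1-N_0)\bigr]=\nu(\psi).
\]
Finally $P^L\psi-P^L\psi(0)=u_L$. Integrating this identity gives
$c-P^L\psi(0)=\eta_L$, and hence $P^L\psi-c=s_L$. \EndProof

We now compare an arbitrary policy with the stationary TBS system driven by the
same demands. That system has state $S+W_t$ and express orders
$e^*_t=(W_{t-1}+r-D_t)^-$. Put
\[
\delta_t=q_t-r,\qquad \Delta_t=y_t-S-W_t,
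\]
\[
B_t=G(y_t)-G(S+W_t)-g(W_t)\Delta_t,\qquad R_t=\bigl(g(W_t)-g(0)\bigr)e_t+B_t .
\]
By (\ref{eq:subgrad}), $B_t$ and $R_t$ are non-negative. By (\ref{eq:dyn}),
\begin{equation}\label{eq:Delta}
\Delta_t-\Delta_{t-1}=\delta_t+e_t-e^*_t .
\end{equation}
For a sequence of random variables $(x_t)$ we write
$\langle x_t\rangle_\alpha=(1-\alpha)\sum_{t>L}\alpha^t\,\EE x_t$. We shall use
the Abelian theorem (see \cite[Chapter 5]{hll}): for numbers $a_t\ge0$,
\begin{equation}\label{eq:abel}
\limsup_{\alpha\uparrow1}(1-\alpha)\sum_{t\ge1}\alpha^ta_t
\le\limsup_{T\to\infty}\frac1T\sum_{t=1}^Ta_t .
\end{equation}

For a general policy the product $\psi(W_t)\Delta_t$ need not be integrable, so
$\psi$ cannot be used directly as a multiplier. The next proof works with the
bounded functions $\psi_\alpha$ and passes to the limit at the end.

\begin{proposition}\label{prop:ineq}
Let $U$ be a policy with $\cA(U)<\infty$. Then
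$\limsup_{\alpha\uparrow1}\langle q_t\rangle_\alpha\le\mu$, and for every $A>0$
\begin{equation}\label{eq:ineq}
\cA(U)\ge\cC^*+\limsup_{\alpha\uparrow1}
\bigl\langle s_L(W_{t-L}\wedge A)\,q_t+R_t\bigr\rangle_\alpha .
\end{equation}
\end{proposition}

\Proof Since $G(y)\ge k_0|y|-C$, inequality (\ref{eq:abel}) shows that
$(1-\alpha)\sum_t\alpha^t\EE[e_t+|y_t|]$ stays bounded as $\alpha\uparrow1$. By
(\ref{eq:dyn}) the same holds for $q_t$, so all the series below converge
absolutely. From $q_t\le y_t-y_{t-1}+D_t$ we obtain
\[
\langle q_t\rangle_\alpha\le\mu+(1-\alpha)\langle y_t\rangle_\alpha+o(1)=\mu+o(1).
\]

Let $\lambda_\alpha=\psi_\alpha-c$ and
$\varepsilon_\alpha=\rho_\alpha+c(1-\alpha)$. Then $\varepsilon_\alpha\to0$ and
$g=\lambda_\alpha-\alpha P\lambda_\alpha+\varepsilon_\alpha$. Since $\Delta_t$ is
$\cF_t$-measurable, summation by parts gives
\begin{align*}
\sum_{t\ge1}\alpha^t\EE[g(W_t)\Delta_t]
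={}&\sum_{t\ge1}\alpha^t\EE\bigl[\lambda_\alpha(W_t)(\Delta_t-\Delta_{t-1})\bigr]\\
&+\alpha\,\EE[\lambda_\alpha(W_1)\Delta_0]
+\varepsilon_\alpha\sum_{t\ge1}\alpha^t\EE\Delta_t .
\end{align*}
After multiplication by $1-\alpha$ the last two terms tend to $0$; for the first
of them we use $|\lambda_\alpha|\le\psi+c$. The difference between the costs of
the two systems in period $t$ is $c(e_t-e^*_t)+g(W_t)\Delta_t+B_t$. Also
$\psi_\alpha(W_t)e^*_t=0$, because $W_t=0$ whenever $e^*_t>0$. Using
(\ref{eq:Delta}) we obtain
\begin{align*}
(1-\alpha)&\sum_{t\ge1}\alpha^t\EE[c\,e_t+G(y_t)]\\
&=\alpha\,\cC^*+(1-\alpha)\sum_{t\ge1}\alpha^t
\EE\bigl[\lambda_\alpha(W_t)\delta_t+\psi_\alpha(W_t)e_t+B_t\bigr]+o(1)\\
&\ge\cC^*+\bigl\langle\lambda_\alpha(W_t)\delta_t+R_t\bigr\rangle_\alpha+o(1).
\end{align*}

For $t>L$ the order $q_t$ is $\cF_{t-L}$-measurable, and
$\nu(\lambda_\alpha)\le\nu(\psi)-c=0$. Hence
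\[
\EE[\lambda_\alpha(W_t)\delta_t]\ge\EE[P^L\lambda_\alpha(W_{t-L})\,q_t].
\]
The functions $P^L\psi_\alpha$ and $P^L(\psi-\psi_\alpha)$ are non-decreasing, so
for all $w\ge0$
\[
P^L\lambda_\alpha(w)\ge P^L\lambda_\alpha(w\wedge A)
\ge s_L(w\wedge A)-P^L(\psi-\psi_\alpha)(A).
\]
The last term does not depend on $w$ and tends to $0$, while
$\langle q_t\rangle_\alpha$ is bounded. Applying (\ref{eq:abel}) to the cost of
$U$ gives (\ref{eq:ineq}). \EndProof

\begin{corollary}\label{cor:first}
For every $L\ge1$, $\Gamma_L\le\mu\,\eta_L\le K\mu\,\gamma^L/(1-\gamma)^2$.
\end{corollary}

\Proof In (\ref{eq:ineq}) use $s_L\ge-\eta_L$ and $R_t\ge0$, and then apply
(\ref{eq:u}). \EndProof

\subsection{Large deviation and curvature estimates}\label{sub:est}

The quantity that governs the gap is the variance of the forecast,
\[
\cV_L=\nu(s_L^2)=\mathrm{Var}\bigl(\EE[\psi(W_L)\mid W_0]\bigr).
\]
To estimate it we first bound $s_L$ from below at levels proportional to $L$.

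\begin{lemma}\label{lem:tilt}
Let $\theta\in(0,\theta_*)$, $v=-\Lambda'(\theta)>0$, $0<\epsilon\le v/2$ and
$a_L=(v+2\epsilon)L$. For large $L$,
\[
s_L(a_L)\ge\exp\bigl\{L\bigl(\Lambda(\theta)+\theta v-2\theta\epsilon\bigr)\bigr\}.
\]
\end{lemma}

\Proof Let $\PP^\theta$ be the law under which each increment $r-D_i$ is tilted
by $e^{\theta(r-D_i)-\Lambda(\theta)}$. The increments then have mean $-v$. Since
$X^0_L$ has the law of $\max_{n\le L}Z_n$, we have
\[
\PP^\theta(X^0_L=0)\ge p:=\PP^\theta\bigl(\sup\nolimits_nZ_n=0\bigr)>0 .
\]
By the law of large numbers, the event
$E_L=\{X^0_L=0,\ |Z_L+vL|\le\epsilon L\}$ satisfies $\PP^\theta(E_L)\ge p/2$ for
large $L$. Consequently
\[
\PP(E_L)=\EE^\theta\bigl[e^{L\Lambda(\theta)-\theta Z_L};E_L\bigr]
\ge\tfrac p2\,e^{L(\Lambda(\theta)+\theta v-\theta\epsilon)} .
\]
On $E_L$ we have $X^{a_L}_L\ge a_L+Z_L\ge\epsilon L$, and
$g(\epsilon L)-g(0)\ge h/2$ for large $L$. Keeping only the term $j=L$ in $u_L$,
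\[
u_L(a_L)\ge\EE\bigl[g(X^{a_L}_L)-g(X^0_L)\bigr]
\ge\tfrac{hp}4\,e^{L(\Lambda(\theta)+\theta v-\theta\epsilon)} .
\]
On the other hand $\eta_L\le Ce^{L\Lambda(\theta_*)}$, and
$\Lambda(\theta_*)<\Lambda(\theta)+\theta v-2\theta\epsilon$. The result follows.
\EndProof

\begin{proposition}\label{prop:var}
We have $\lim_{L\to\infty}L^{-1}\log\cV_L=2\Lambda(\widehat\theta)$. Moreover,
there exist $\beta\in(0,\mu-r)$ and $\theta_0\in(0,\kappa)$ such that
\begin{equation}\label{eq:beta}
\theta_0\beta+\Lambda(\theta_0)<0,\qquad
\int_{(\beta L,\infty)}(1+w)^2\,\nu(dw)=o(\cV_L),
\end{equation}
and $s_L(\beta L)>0$ for large $L$.
\end{proposition}

\Proof For $\theta<\kappa/2$, inequalities (\ref{eq:geo}) and (\ref{eq:u}) give
$\cV_L\le\nu(u_L^2)\le Ce^{2L\Lambda(\theta)}$. Letting
$\theta\uparrow\widehat\theta$ shows that the upper limit is at most
$2\Lambda(\widehat\theta)$.

Conversely, $s_L$ is non-decreasing. With the notation of Lemma \ref{lem:tilt} we
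therefore have $\cV_L\ge s_L(a_L)^2\,\nu([a_L,\infty))$ for large $L$. Using
(\ref{eq:geo}) and letting $\epsilon\downarrow0$,
\[
\liminf_{L\to\infty}\frac1L\log\cV_L\ge2\Lambda(\theta)+(\kappa-2\theta)\Lambda'(\theta)
\qquad\text{for }\theta\in(0,\theta_*).
\]
As $\theta\uparrow\widehat\theta$ the last term tends to $0$, because either
$2\widehat\theta=\kappa$ or $\Lambda'(\widehat\theta)=0$. This proves the first
claim.

By strict convexity,
$-2\Lambda(\widehat\theta)<2\widehat\theta(\mu-r)\le\kappa(\mu-r)$. Choose
$\beta<\mu-r$ with $\kappa\beta>-2\Lambda(\widehat\theta)$. By (\ref{eq:geo}) the
integral in (\ref{eq:beta}) is $O(e^{-\theta\beta L})$ for every $\theta<\kappa$,
and so it is $o(\cV_L)$. Any small $\theta_0>0$ satisfies the first condition in
(\ref{eq:beta}), since $\Lambda'(0+)<-\beta$. Finally, apply Lemma \ref{lem:tilt}
with $\theta$ so close to $\theta_*$, and $\epsilon$ so small, that
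$v+2\epsilon\le\beta$. \EndProof

The numbers $\beta$ and $\theta_0$ are fixed from now on. Put
$\omega(x)=\min\{x^2,|x|\}$, and note that
$\omega(x+x')\le4\omega(x)+4\omega(x')$. The last result of this section shows
that any deviation from the constant order is paid for through $R_t$, uniformly
in $L$.

\begin{lemma}\label{lem:curv}
Suppose that Assumption \ref{ass:dens} holds. There exists $k_1>0$ such that, for
large $L$, for every policy and every $t>L$,
\[
\EE[R_{t-1}+R_t\mid\cF_{t-L}]\ge2k_1\,\omega(\delta_t)\,\one_{\{W_{t-L}\le\beta L\}} .
\]
\end{lemma}

\Proof Since $\PP(D<r)>0$ and $r<\mu$, the density of $D$ is bounded away from
zero near $r$. We first find $k_2>0$ and $\chi:[0,\infty)\to[0,1]$ with
$\nu(\chi)>0$ such that
\begin{equation}\label{eq:chi}
\EE[R_{t-1}+R_t\mid\cF_{t-1}]\ge k_2\,\omega(\delta_t)\,\chi(W_{t-1}).
\end{equation}

Consider case (DS). Then $G''$ is $h+b$ times the density of $\overline D$, which
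is continuous and positive in the interior of its support. From $G'(S)\le0<h$ we
get $\PP(\overline D>S)>0$. Hence there are $\epsilon>0$ and a bounded open
interval $I\subset(\epsilon,\infty)$ such that $G''$ is bounded away from zero on
the $\epsilon$-neighbourhood of $S+I$. By convexity, on $\{W_t\in I\}$ we have
$R_t\ge k_3(e_t+\omega(\Delta_t))$. If both $W_{t-1}$ and $W_t$ lie in $I$, then
$e^*_t=0$, and (\ref{eq:Delta}) gives $\delta_t=\Delta_t-\Delta_{t-1}-e_t$.
Therefore $R_{t-1}+R_t\ge k_2\,\omega(\delta_t)$ on that event. This is
(\ref{eq:chi}) with $\chi(w)=\one_I(w)P(w,I)$. We have $\nu(\chi)>0$ because the
increments have a positive density near $0$, so the chain can climb from $0$ to
$I$ and then remain there.

Consider now case (LS). Here
$R_t=Ke_t\one_{\{W_t>0\}}+Ky_t\one_{\{W_t=0\}}$. Suppose that $W_{t-1}=0$, and
put $x=y_{t-1}+\delta_t$. Then $R_{t-1}=Ky_{t-1}$ and
\[
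R_t=K(x+r-D_t)^-\one_{\{D_t<r\}}+K(x+r-D_t)^+\one_{\{D_t\ge r\}} .
\]
The variable $x$ is $\cF_{t-1}$-measurable. Integrating over $D_t$ near $r$ gives
$\EE[R_t\mid\cF_{t-1}]\ge k_3\,\omega(x)$. Since
$\omega(\delta_t)\le4\omega(x)+4y_{t-1}$, we obtain (\ref{eq:chi}) with
$\chi=\one_{\{0\}}$.

In both cases $\delta_t$ is $\cF_{t-L}$-measurable, and by Lemma \ref{lem:geo}
\[
P^{L-1}\chi(w)\ge\nu(\chi)-m_{L-1}(w)-\nu(m_{L-1}).
\]
By (\ref{eq:geo}) and (\ref{eq:beta}), the last two terms tend to $0$ uniformly
in $w\le\beta L$. Conditioning (\ref{eq:chi}) on $\cF_{t-L}$ gives the result
with $k_1=k_2\nu(\chi)/4$. \EndProof

\section{Main results}\label{sec:main}

A regular order can improve on the constant $r$ only by exploiting the forecast
$s_L$ of the marginal cost at the time of delivery. Corollary \ref{cor:first}
bounds this gain by a multiple of the mean $\eta_L$, which is enough for an
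exponential rate. When the demand has a density, deviations from $r$ also carry a
quadratic cost, and the gain is reduced to the variance $\cV_L$. We first remove
Assumption \ref{ass:ties} from the exponential bound. We then construct policies
that improve on the best TBS policy, and finally we match the two sides.

\begin{theorem}\label{thm:exp}
Consider the dual-sourcing model under Assumption \ref{ass:demand} alone. Let
$\overline r$ be the largest constant order among the minimizers of $\cC$, and
let $\overline\gamma=\gamma(\overline r)<1$. Then for every $L\ge1$
\[
\Gamma_L\le(h+b)\,\mu\,\frac{\overline\gamma^{\,L}}{(1-\overline\gamma)^2}.
\]
\end{theorem}

\Proof For $\zeta\in(0,1)$ consider the demands $D^\zeta_t=D_t+\zeta Y_t$, where
the $Y_t$ are uniform on $[0,1]$ and independent of each other and of everything
else. A superscript $\zeta$ will mark the objects of the corresponding
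dual-sourcing model. We have $\sup|G^\zeta-G|\le C\zeta$. Given a policy for the
original model, enlarge its filtration by the $Y_t$ and add $\zeta Y_t$ to $e_t$.
This produces a policy for the new model with the same states $y_t$. Hence
$\cJ^\zeta_L\le\cJ_L+C\zeta$.

Let $(r_\zeta,S_\zeta)$ minimize $\cC^\zeta$. The law of $D^\zeta$ has no atoms
and $D^\zeta\ge D$, so Corollary \ref{cor:first} applies with
$\gamma^\zeta(r_\zeta)\le\gamma(r_\zeta)$.

The minimum of $\cC^\zeta$ is at most $\cC^\zeta(0,0)\le C$, and
$|Z^\zeta_n-Z_n|\le n\zeta$. By (\ref{eq:coer}), with $n$ large and fixed, there
is $r_1\in[\overline r,\mu)$ such that $r_\zeta\le r_1$ for all small $\zeta$.
For constant orders at most $r_1$, the overshoots of the two models at time $0$
differ by at most $\zeta M^{r_1}$. Therefore $|\cC^\zeta-\cC|\le C\zeta$ on
$[0,r_1]\times\RR$. It follows that $\min\cC^\zeta\to\cC^*$ and
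$\cC(r_\zeta,S_\zeta)\to\cC^*$ as $\zeta\downarrow0$. By Lemma \ref{lem:min},
$\limsup_{\zeta\downarrow0}r_\zeta\le\overline r$, and so
$\limsup_{\zeta\downarrow0}\gamma(r_\zeta)\le\overline\gamma$. It remains to let
$\zeta\downarrow0$ in
\[
\min\cC^\zeta-\cJ_L-C\zeta\le\Gamma^\zeta_L
\le(h+b)(\mu+\zeta)\frac{\gamma(r_\zeta)^L}{(1-\gamma(r_\zeta))^2}.
\]
\EndProof

From now on Assumption \ref{ass:ties} is in force again. Let
$\varphi:[0,\infty)\to[0,r]$ be measurable. We denote by $U_\varphi$ the policy
that uses the base-stock rule with level $S$ and orders
\[
q_t=r-\varphi(X^0_{t-L}),\qquad t>L .
\]
It cuts the regular order according to the overshoot that the TBS policy would
have had, and this is a function of past demands. Put
\begin{equation}\label{eq:xi}
\Xi_t=\sum_{j\ge0}\varphi(W_{t-j-L})\,\one_{\{N_{t-1}\ge j\}} .
\end{equation}

\begin{lemma}\label{lem:pert}
Suppose that we are in case (LS), or that Assumption \ref{ass:dens} holds. Then
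\[
\cA(U_\varphi)\le\cC^*-\nu(s_L\varphi)
+C\,\EE\bigl[(1+\Xi_0)\,\Xi_0\,\one_{\{0<W_0<\Xi_0\}}\bigr]+C'\,\EE\,\Xi_0^2,
\]
where $C$ and $C'$ do not depend on $\varphi$, and $C'=0$ in case (LS).
\end{lemma}

\Proof We have $X^0_t=W_t$ for all large $t$. By Lemma \ref{lem:stat} we may
therefore compute the cost in the stationary system with
$\delta_t=-\varphi(W_{t-L})$, $y_t=S+W'_t$ and $e_t=e'_t$, for $t\in\ZZ$. In this
system $0\le W'_t\le W_t$, so all the products below are integrable. By
Proposition \ref{prop:psi} iii) and stationarity,
\[
\EE[g(W_0)\Delta_0]=\EE\bigl[(\psi(W_0)-c)(\Delta_0-\Delta_{-1})\bigr].
\]
Using (\ref{eq:Delta}), $\psi(W_0)e^*_0=0$ and $P^L\psi-c=s_L$, we obtain
\begin{equation}\label{eq:exact}
\cA(U_\varphi)=\cC^*-\nu(s_L\varphi)+\EE[\psi(W_0)e_0+B_0].
\end{equation}

Let $x_t=-\Delta_{t-1}-\delta_t\ge0$. Then $|\Delta_t|\le x_t$, and $\Delta_t=0$
when $W_t=0$. Iterating back to the last zero of $W$ gives $x_t\le\Xi_t$. If
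$W_0>0$, then $e_0=(x_0-W_0)^+$. Since $\psi(0)=0$ and $\psi(w)\le C(1+w)$,
\[
\psi(W_0)e_0\le C(1+\Xi_0)\,\Xi_0\,\one_{\{0<W_0<\Xi_0\}} .
\]
In case (LS), $B_0=Ky_0\one_{\{W_0=0\}}=0$. In case (DS) with a bounded density,
$G'$ is Lipschitz, so $B_0\le C'\Delta_0^2\le C'\Xi_0^2$. Substituting in
(\ref{eq:exact}) completes the proof. \EndProof

A first consequence is that the base $\gamma$ in Corollary \ref{cor:first}, and
in the bound of \cite{xg16}, cannot be lowered for general demands.

\begin{proposition}\label{prop:lattice}
Consider case (LS) with integer-valued demand, and suppose that $r$ is a
quadratic irrational. Then $\lim_{L\to\infty}L^{-1}\log\Gamma_L=\log\gamma$.
Every quadratic irrational $r<\mu$ with $\PP(D<r)>0$ is a minimizer for a
suitable penalty $c$.
\end{proposition}

\Proof The function $\cC(\cdot,0)$ is convex, and its derivative at an irrational
point is $-c+h\,\EE N_0$. Taking $c=h\,\EE N_0$ proves the last claim. In the
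first claim, the upper bound is Corollary \ref{cor:first}.

For the lower bound, take $\theta$, $v$, $\epsilon$ and $a_L$ as in Lemma
\ref{lem:tilt}, and let $\varphi=L^{-3}\one_{[a_L,\infty)}$. If $W_0>0$, then
$W_0$ differs from $N_0r$ by an integer, so $W_0\ge k_4/N_0$ by Liouville's
inequality. In addition $\Xi_0\le L^{-3}N_0$ on that event. Thus $0<W_0<\Xi_0$
forces $N_0^2>k_4L^3$. By Lemma \ref{lem:pert} and (\ref{eq:M}), for large $L$
\[
\Gamma_L\ge L^{-3}s_L(a_L)\,\nu([a_L,\infty))-Ce^{-k_5L^{3/2}} .
\]
By Lemma \ref{lem:tilt} and (\ref{eq:geo}),
\[
\liminf_{L\to\infty}\frac1L\log\Gamma_L
\ge\Lambda(\theta)+\theta v-2\theta\epsilon-\kappa(v+2\epsilon).
\]
Let $\epsilon\downarrow0$ and then $\theta\uparrow\theta_*$, so that $v\to0$.
\EndProof

The next two propositions bound the gap from both sides when the demand has a
density.

\begin{proposition}\label{prop:upper}
Under Assumption \ref{ass:dens}, $\Gamma_L\le C\,\cV_L$ for large $L$.
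\end{proposition}

\Proof Take $L$ so large that Lemma \ref{lem:curv} applies, $\eta_L\le k_1$ and
$s_L(\beta L)>0$. Let $U$ have finite cost, let $A\ge\beta L$, and write
$s^A(w)=s_L(w\wedge A)$. Since
$\langle R_{t-1}+R_t\rangle_\alpha\le2\langle R_t\rangle_\alpha+o(1)$,
Proposition \ref{prop:ineq} and Lemma \ref{lem:curv} give
\[
\cA(U)\ge\cC^*+r\,\nu(s^A)
+\limsup_{\alpha\uparrow1}\bigl\langle F(W_{t-L},\delta_t)\bigr\rangle_\alpha,
\]
where $F(w,\delta)=s^A(w)\,\delta+k_1\,\omega(\delta)\one_{\{w\le\beta L\}}$. We
bound $F$ from below for $\delta\ge-r$, distinguishing three cases.
\begin{enumerate}
\item[a)] If $w\le\beta L$ and $\delta\le1$, then
$\omega(\delta)\ge\delta^2/\max\{1,r\}$. Minimizing the resulting quadratic gives
$F\ge-Cs_L(w)^2$.
\item[b)] If $w\le\beta L$ and $\delta>1$, then
$F=(s_L(w)+k_1)\delta\ge(k_1-\eta_L)\delta\ge0$.
\item[c)] If $w>\beta L$, then $0<s^A(w)\le\psi(w)$, so $F\ge-C(1+w)$.
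\end{enumerate}
Each $W_{t-L}$ has law $\nu$, and therefore
\[
\cA(U)\ge\cC^*+r\,\nu(s^A)-C\,\cV_L-C\int_{(\beta L,\infty)}(1+w)\,\nu(dw).
\]
As $A\to\infty$, $\nu(s^A)\to\nu(s_L)=0$. By (\ref{eq:beta}) the integral is
$o(\cV_L)$. Taking the infimum over $U$ gives the result. \EndProof

\begin{proposition}\label{prop:lower}
Under Assumption \ref{ass:dens} there exists $k_6>0$ such that
$\Gamma_L\ge k_6\cV_L$ for large $L$.
\end{proposition}

\Proof Let $\varphi=\vartheta\,s_L^+\one_{[0,\beta L]}$, with $\vartheta\in(0,1]$
to be chosen. By (\ref{eq:u}) and (\ref{eq:beta}), $u_L(\beta L)\to0$. Hence
$\varphi\le\min\{1,r\}$ for large $L$.

We first estimate the moments of $\Xi_0$. Let $j\ge1$ and $w\le\beta L$. Given
$W_{-j-L}=w$, the event $\{N_{-1}\ge j\}$ has the probability that $X^w$ is
positive at the steps $L,\dots,L+j-1$. On the latter event there are two
possibilities. The chain may have no zero up to step $L+j-1$, which has
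probability $m_{L+j-1}(w)\le e^{(j-1)\Lambda(\theta_0)}$ by (\ref{eq:beta}).
Otherwise its last zero is followed by $n\ge j$ increments with a positive sum,
which has probability at most $\sum_{n\ge j}e^{n\Lambda(\theta_0)}$. The
conditional probability is thus at most $Ce^{j\Lambda(\theta_0)}$. Minkowski's
inequality applied to (\ref{eq:xi}) now gives
\[
\EE\,\Xi_0^2+\EE\,\Xi_0^3\le C\,\nu(\varphi^2+\varphi^3)\le C\,\nu(\varphi^2).
\]

The variable $\Xi_0$ is determined by the demands before time $0$, and $D_0$ has
a bounded density. Given those demands, the event $\{0<W_0<\Xi_0\}$ therefore has
probability at most $C\,\Xi_0$. Since
$\nu(s_L\varphi)=\nu(\varphi^2)/\vartheta$, Lemma \ref{lem:pert} yields
\[
\cA(U_\varphi)\le\cC^*-(\vartheta^{-1}-C_1)\,\nu(\varphi^2),
\]
where $C_1$ depends on neither $L$ nor $\vartheta$. With $\vartheta=1/(1+C_1)$ we
obtain $\Gamma_L\ge\nu(\varphi^2)$.

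It remains to compare $\nu(\varphi^2)$ with $\cV_L$. By (\ref{eq:beta}) and
$s_L^+\le C(1+w)$,
\[
\nu(\varphi^2)=\vartheta^2\,\nu\bigl((s_L^+)^2\bigr)-o(\cV_L).
\]
We have $\nu(s_L)=0$ and $s_L\ge s_L(0)=-\eta_L$. With $p_0=\nu(\{0\})>0$, this
gives
\[
\nu\bigl((s_L^+)^2\bigr)\ge\nu(s_L^+)^2=\nu(s_L^-)^2\ge p_0^2\,\eta_L^2
\ge p_0^2\,\nu\bigl((s_L^-)^2\bigr).
\]
Hence $\nu((s_L^+)^2)\ge p_0^2\,\cV_L/2$, and the result follows. \EndProof

We can now state the exact rate at which TBS and constant-order policies become
optimal.

\begin{theorem}\label{thm:main}
Consider the dual-sourcing model or the lost-sales model under Assumptions
\ref{ass:demand} and \ref{ass:dens}. There are constants $0<k\le C<\infty$ such
that, for large $L$,
\[
k\,\cV_L\le\Gamma_L\le C\,\cV_L .
\]
Moreover,
\[
\lim_{L\to\infty}\frac1L\log\Gamma_L=2\Lambda\bigl(\min\{\theta_*,\kappa/2\}\bigr),
\]
and this limit belongs to $[2\log\gamma,\log\gamma)$.
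\end{theorem}

\Proof The two inequalities are Propositions \ref{prop:upper} and
\ref{prop:lower}, and the limit follows from Proposition \ref{prop:var}. It is at
least $2\Lambda(\theta_*)=2\log\gamma$. Since $\theta_*<\kappa$, the ratio
$\tau=\widehat\theta/\theta_*$ lies in $(1/2,1]$. By convexity,
$2\Lambda(\widehat\theta)\le2\tau\Lambda(\theta_*)<\Lambda(\theta_*)=\log\gamma$.
\EndProof

\begin{remark}
Consider the lost-sales model with exponential demand of mean $1$. Then $W_0$ is
the waiting time of an $M/D/1$ queue, so $\EE W_0=r^2/(2(1-r))$ and the best
constant order is $r=1-\sqrt{h/(2c+h)}$. Here
$\Lambda(\theta)=\theta r-\log(1+\theta)$, $\theta_*=1/r-1$ and
$\gamma=re^{1-r}$. Furthermore
\[
\Lambda(2\theta_*)=2(1-r)-\log\frac{2-r}{r}<0,
\]
so $\theta_*<\kappa/2$. Theorem \ref{thm:main} gives
$\Gamma_L=(re^{1-r})^{2L+o(L)}$, and the exponent is twice that of the bound in
\cite{xg16}.
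\end{remark}

\end{document}
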